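\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Near-Optimal Differentially Private Isotonic Regression\\ on Every Poset in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghazi, Kamath, Kumar and Manurangsi~\cite{GKKM22} introduced isotonic regression under differential privacy. For $n$ records on a poset with $m$ elements and width $w$, they obtained excess empirical risk $O(w\log m\cdot\log^2(\eps n)/(\eps n))$. Their algorithm takes time exponential in $w$, and they left open whether it can be made efficient. We give a polynomial-time $\eps$-differentially private algorithm for every poset and every Lipschitz loss, convex or not. It solves a single randomly perturbed minimum cut problem. Its error is also smaller: the factor $w\log m$ is replaced by $\log N$, where $N$ is the number of order ideals of the poset.

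We prove that $\log N$ is the right quantity for each individual poset, whereas the previous lower bound scaled as $w+\log m$. For monotone classification our bounds match up to a constant, and the optimal excess error is $\Theta(\min\{1,\log N/(\eps n)\})$. For regression they match up to a factor $\log^2(2+\min\{\eps n,m/w\})$. The algorithms attain the error guarantee of the exponential mechanism over ideals without counting or sampling ideals, tasks for which no efficient algorithm is known.
\end{abstract}

\section{Introduction}

Isotonic regression fits a monotone function to labelled data. It applies whenever a response is known to increase with its covariates and little else is known about its shape. With more than one covariate, the domain is only partially ordered. In the absence of privacy this causes no computational difficulty, because the level sets of the best monotone function can be found by minimum cuts~\cite{Pic76,HQ03}.

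The private version of the problem was introduced by Ghazi et al.~\cite{GKKM22}. They give efficient algorithms for total orders. For a general poset they repeatedly run the exponential mechanism~\cite{MT07} over all antichains, which takes time exponential in the width $w$. Whether this can be avoided was left as an open question. Their error bounds also leave a gap. On a poset with $m$ elements, the upper bound scales as $w\log m$ and the lower bound as $w+\log m$. They show that each is essentially attained by some poset, so the gap cannot be closed in terms of $w$ and $m$ alone.

There is a concrete obstacle to speeding up their algorithm. When all scores are equal, the exponential mechanism samples a uniformly random antichain, or equivalently a uniformly random ideal. An efficient sampler would let us count ideals approximately. That problem is equivalent to approximately counting independent sets in bipartite graphs~\cite{DGGJ04}, for which no polynomial-time algorithm is known. One could instead add independent noise to the cost of every element and then solve a minimum cut. This is private and efficient, but already on a chain the noise accumulates like a random walk, to order $\sqrt m/\eps$ rather than $\log m/\eps$.

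In this paper we resolve the efficiency question and identify the parameter that governs the error. We partition the poset into $w$ chains and give a random bonus to each \emph{position at which an ideal can end} on each chain. Three properties make this work. The bonus telescopes along each chain, so the perturbed problem is still a minimum cut. A record lies on only one chain, so its influence can be cancelled by raising only one bonus. Finally, every ideal collects just $w$ bonuses, so the largest total bonus is of order $\log N/\eps$, where $N$ is the number of ideals. For regression we use the same noise at every dyadic threshold of the range.

\subsection{Our Contributions}

Let $(X,\le)$ be a public poset with $m$ elements and width $w$. An \emph{ideal} is a set $I\subseteq X$ such that $x\in I$ and $x'\le x$ imply $x'\in I$. We write $N$ for the number of ideals, including $\emptyset$ and $X$. Throughout, $0<\eps\le1$.

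\begin{definition}
A dataset $D$ consists of $n$ records $(x_i,y_i)\in X\times[0,1]$. Given a loss $\ell:[0,1]^2\to\R$, the \emph{risk} of $f:X\to[0,1]$ is $\frac1n\sum_i\ell(f(x_i),y_i)$. The \emph{excess risk} of $f$ is its risk minus the least risk of a monotone function $X\to[0,1]$. The loss is \emph{$L$-Lipschitz} if $|\ell(z,y)-\ell(z',y)|\le L|z-z'|$ for all $z,z',y$.
\end{definition}

Our main result is an efficient algorithm for all posets. We put $\Lambda=\log(2+\min\{\eps n,m/w\})$.

\begin{theorem}\label{thm:main}
For every poset and every $L$-Lipschitz loss, there is an $\eps$-differentially private algorithm that runs in time polynomial in $m$ and $n$ and outputs a monotone function with expected excess risk
\[
O\!\left(\frac{L\,\Lambda^2\log N}{\eps n}\right).
\]
\end{theorem}

Since $\log N\le w\log(1+m/w)$, this is never worse than the bound of~\cite{GKKM22}, up to a constant. It can be better. For example, the $q\times q$ grid has $N=\binom{2q}{q}$, so $\log N=\Theta(q)$ while $w\log m=\Theta(q\log q)$. When the loss is convex, the same error is achieved with $O(\log(2+\eps n))$ minimum cuts on networks with only $m+2$ vertices (Theorem~\ref{thm:convex}).

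Next, we show that $\log N$ is necessary on every poset. The hypothesis on the loss covers the absolute loss ($R=1/2$) and the squared loss ($R=1/4$).

\begin{theorem}\label{thm:lower}
Let $m\ge2$. Suppose that $\ell\ge0$ and that, for $b\in\{0,1\}$, we have $\ell(b,b)=0$ and $\ell(z,b)\ge R$ whenever $|z-b|\ge1/2$. For every $\eps$-differentially private algorithm there is a dataset with labels in $\{0,1\}$ on which its expected excess risk is at least
\[
\frac{R}{1400}\min\left\{1,\frac{\log N}{\eps n}\right\}.
\]
This holds even if the algorithm may output functions that are not monotone.
\end{theorem}

The two theorems match up to a constant when $m=O(w)$, which includes all posets of bounded height. In general they differ by the factor $\Lambda^2$, and we do not determine whether this factor is needed. There is no gap for \emph{monotone classification}, where labels and predictions lie in $\{0,1\}$ and the risk is the fraction of mistakes.

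\begin{theorem}\label{thm:class}
On every poset with $m\ge2$, the optimal worst-case expected excess risk of $\eps$-differentially private monotone classification is $\Theta(\min\{1,\log N/(\eps n)\})$, with absolute constants. It is attained in polynomial time.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{GKKM22}, discussed above. We take from it the idea of treating the range at dyadic scales, with less noise at finer scales. Its lower bound also covers $(\eps,\delta)$-privacy for small $\delta$, while ours is stated for pure privacy.

Optimizing a randomly perturbed objective in place of sampling is known as perturb-and-MAP. Papandreou and Yuille~\cite{PY11} use low-order perturbations that preserve minimum cut structure, and Hazan and Jaakkola~\cite{HJ12} relate such perturbations to the partition function. In privacy, Neel, Roth and Wu~\cite{NRW19} perturb an objective on a set of points that separates all hypotheses. For monotone functions this set must be all of $X$.

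Our privacy proof fixes an output and translates a few noise variables so that the same output occurs on a neighboring input. This is the classical argument for report-noisy-max~\cite{DR14}. For graphs, versions in which an edge is absorbed by the noise at its endpoints appear in the minimum $s$-$t$ cut algorithm of Dalirrooyfard, Mitrovi\'c and Nevmyvaka~\cite{DMN23} and in the multidimensional AboveThreshold mechanism of Dhulipala, Li and Liu~\cite{DLL23}. Chandra et al.~\cite{CDFZ24} formulate a general shifting mechanism, and a recent preprint~\cite{Wit26} applies vertex noise to densest subgraph. The new ingredient here is the placement of the noise on chain positions, which makes the error depend on $\log N$ instead of on the number of elements.

Feldman and Xiao~\cite{FX15} showed that deep mistake trees force pure private learners to use many samples. We adapt this idea to empirical risk, and obtain the trees from the central element theorem of Linial and Saks~\cite{LS85}.

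\section{Background on Differential Privacy and Posets}

Logarithms are natural unless a base is shown. Running times count arithmetic operations on reals, evaluations of the loss, and draws from the exponential distribution. We write $\mathrm{Exp}(s)$ for the exponential distribution with mean $s$.

\begin{definition}[\cite{DMNS06}]
Two datasets are \emph{neighboring} if they differ in one record. An algorithm $\mathcal M$ is \emph{$\eps$-differentially private} if $\Pr[\mathcal M(D)\in S]\le e^{\eps}\Pr[\mathcal M(D')\in S]$ for all neighboring $D,D'$ and all events $S$.
\end{definition}

We use the following standard facts~\cite{DR14}.

\begin{lemma}\label{lem:dp}
Privacy is preserved by post-processing, and the privacy parameters of adaptively composed algorithms add. If $\mathcal M$ is $\eps$-differentially private and $D,D'$ differ in at most $k$ records, then $\E\,\psi(\mathcal M(D))\le e^{k\eps}\,\E\,\psi(\mathcal M(D'))$ for every $\psi\ge0$.
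\end{lemma}

\subsection{Chains, Ideals and Minimum Cuts}

The width $w$ is the size of a largest antichain. By Dilworth's theorem, $X$ can be partitioned into $w$ chains $C_1,\dots,C_w$, and such a partition can be found by bipartite matching~\cite{Ful56}. We fix one, independently of the data.

An ideal $I$ meets each chain in an initial segment, so it is determined by the numbers $|I\cap C_j|$. Ideals also correspond bijectively to antichains, by taking maximal elements. Hence
\begin{equation}\label{eq:N}
2^w\le N\le\prod_{j=1}^w(1+|C_j|)\le(1+m/w)^w .
\end{equation}
The correspondence also shows that an induced subposet has at most $N$ ideals. For $c\in\R^X$ we write $c(I)=\sum_{x\in I}c_x$.

\begin{lemma}[Picard~\cite{Pic76}]\label{lem:picard}
An ideal minimizing $c(I)$ can be found by one minimum cut computation in a network with $m+2$ vertices.
\end{lemma}

\begin{lemma}[Linial and Saks~\cite{LS85}]\label{lem:central}
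Every nonempty finite poset has an element such that the fraction of ideals containing it lies in $[\beta,1-\beta]$, where $\beta=(3-\log_25)/4>1/6$.
\end{lemma}

\section{Factored Report-Noisy-Min}\label{sec:factored}

All our algorithms are instances of one mechanism. Let $\mathcal S$ be a finite set of solutions, and let $F_D:\mathcal S\to\R$ be an objective that depends on the private input $D$. There is a public finite set of \emph{slots}. Each slot $a$ has a scale $s_a>0$ and assigns a \emph{state} $\sigma_a(f)$ to every solution $f$. We assume that distinct solutions have different states in some slot. With a single slot, Algorithm~\ref{alg:factored} is ordinary report-noisy-min.

\begin{algorithm}[h]
\caption{Factored Report-Noisy-Min}\label{alg:factored}
\begin{algorithmic}[1]
\STATE For every slot $a$ and every state $r$ of $a$, draw $Z_{a,r}\sim\mathrm{Exp}(s_a)$ independently.
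\STATE Output the $f\in\mathcal S$ that minimizes $F_D(f)-Z(f)$, where $Z(f)=\sum_aZ_{a,\sigma_a(f)}$.
\end{algorithmic}
\end{algorithm}

The minimizer is almost surely unique, since two distinct solutions collect different continuous variables in some slot. The mechanism is private if any advantage that a change of input gives to a competitor can be charged to slots in which that competitor differs from the output.

\begin{theorem}\label{thm:privacy}
Suppose that for all neighboring $D,D'$ and every $f\in\mathcal S$ there are numbers $\lambda_a\ge0$ with $\sum_a\lambda_a/s_a\le\eps$ such that, for all $g\in\mathcal S$,
\begin{equation}\label{eq:charge}
\big(F_D(g)-F_D(f)\big)-\big(F_{D'}(g)-F_{D'}(f)\big)\le\sum_{a:\ \sigma_a(g)\ne\sigma_a(f)}\lambda_a .
\end{equation}
Then Algorithm~\ref{alg:factored} is $\eps$-differentially private.
\end{theorem}

\begin{proof}
Fix $D,D',f$ and the corresponding $\lambda$. Let $E$ and $E'$ be the sets of nonnegative noise vectors for which $f$ is the unique minimizer on $D$ and on $D'$, respectively. Let $v$ be the vector with entry $\lambda_a$ at coordinate $(a,\sigma_a(f))$ for each slot $a$, and zero elsewhere. Then $v(f)-v(g)$ equals the right side of \eqref{eq:charge}. So for $z\in E$ and $g\ne f$,
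\begin{align*}
&\big(F_{D'}(g)-(z+v)(g)\big)-\big(F_{D'}(f)-(z+v)(f)\big)\\
&\qquad\ge\big(F_D(g)-z(g)\big)-\big(F_D(f)-z(f)\big)>0 .
\end{align*}
Thus $E+v\subseteq E'$. The noise density $p$ satisfies $p(z+v)=e^{-\sum_a\lambda_a/s_a}p(z)\ge e^{-\eps}p(z)$ for all $z\ge0$. Therefore $\Pr[Z\in E']\ge\Pr[Z\in E+v]\ge e^{-\eps}\Pr[Z\in E]$. Summing over the solutions $f$ in an event finishes the proof.
\end{proof}

The error depends on how many combinations of states actually occur.

\begin{theorem}\label{thm:utility}
Partition the slots into groups. Suppose that group $t$ has $b_t$ slots, all of scale $s_t$, and that the vector of their states takes $M_t$ values as $f$ ranges over $\mathcal S$. Then the output $\hat f$ satisfies
\[
\E F_D(\hat f)-\min_fF_D(f)\le\sum_ts_t\Big(\log M_t+\sqrt{2b_t\log M_t}\Big).
\]
\end{theorem}

\begin{proof}
Let $f^*$ minimize $F_D$, and let $Z_t(f)$ be the part of $Z(f)$ that comes from group $t$. Put $Y_t(f)=Z_t(f)/s_t-b_t$, which has mean zero for every fixed $f$. The choice of $\hat f$ gives $F_D(\hat f)-F_D(f^*)\le Z(\hat f)-Z(f^*)$. Hence the expected excess is at most $\sum_ts_t\,\E\max_fY_t(f)$.

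For $0<\theta<1$ we have
\[
\log\E e^{\theta Y_t(f)}=b_t\big(-\theta-\log(1-\theta)\big)\le\frac{b_t\theta^2}{2(1-\theta)} .
\]
There are $M_t$ distinct variables $Y_t(f)$. Bounding their maximum exponential by the sum and applying Jensen's inequality, with $\theta=\tau/(1+\tau)$, gives
\[
\E\max_fY_t(f)\le\frac{\log M_t}{\theta}+\frac{b_t\theta}{2(1-\theta)}=\log M_t+\frac{\log M_t}{\tau}+\frac{b_t\tau}{2}.
\]
Taking the infimum over $\tau>0$ proves the bound.
\end{proof}

\subsection{Minimum-Weight Ideals}

The basic case takes $\mathcal S$ to be the set of ideals. There is one slot for each chain $C_j$, with state $|I\cap C_j|$, and all slots have the same scale $s$. We call this \emph{chain noise}. By \eqref{eq:N} we have $w\le\log N/\log2$, so
\begin{equation}\label{eq:three}
\log N+\sqrt{2w\log N}\le3\log N .
\end{equation}
Theorem~\ref{thm:utility} therefore bounds the expected excess under chain noise by $3s\log N$, whatever the objective.

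Chain noise is also linear in the ideal. If $x$ is the $r$-th element from the bottom of $C_j$, put $\zeta_x=Z_{j,r}-Z_{j,r-1}$. The sum along each chain telescopes, and so
\begin{equation}\label{eq:telescope}
Z(I)=\sum_{j=1}^wZ_{j,0}+\zeta(I)\qquad\text{for every ideal }I .
\end{equation}

\begin{theorem}\label{thm:ideal}
Call $c,c'\in\R^X$ neighboring if $\|c-c'\|_1\le1$. There is an $\eps$-differentially private algorithm that uses one chain partition and one minimum cut, and outputs an ideal $\hat I$ with $\E\,c(\hat I)\le\min_Ic(I)+3\log N/\eps$.
\end{theorem}

\begin{proof}
Use chain noise with $s=1/\eps$, which gives the error bound. By \eqref{eq:telescope} the output minimizes $(c-\zeta)(I)$, so Lemma~\ref{lem:picard} computes it.

For privacy, take $\lambda_j=\sum_{x\in C_j}|c_x-c'_x|$, so that $\sum_j\lambda_j/s\le\eps$. For ideals $I$ and $J$, the left side of \eqref{eq:charge} is at most $\sum_{x\in I\triangle J}|c_x-c'_x|$. Every $x\in I\triangle J$ lies on a chain on which $I$ and $J$ have different states. Hence \eqref{eq:charge} holds, and Theorem~\ref{thm:privacy} applies.
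\end{proof}

\section{Differentially Private Isotonic Regression}

We begin with a minimum cut formulation of the non-private problem in Section~\ref{sec:classical}. We add noise to it in Section~\ref{sec:private}, proving Theorem~\ref{thm:main}. Section~\ref{sec:convex} gives a faster method for convex losses.

\subsection{A Minimum Cut Formulation}\label{sec:classical}

Let $T=\max\{1,\lceil\log_2(\eps n)\rceil\}$ and $K=2^T$, so that $\eps n\le K\le2n$. Let $\mathcal S$ be the set of monotone maps $g:X\to\{0,\dots,K-1\}$, and put
\[
F_D(g)=\sum_{i=1}^n\ell(g(x_i)/K,y_i).
\]
Any monotone $f:X\to[0,1]$ is within $1/K$ of $g/K$ for $g=\min\{\lfloor Kf\rfloor,K-1\}\in\mathcal S$. Restricting to $\mathcal S$ therefore increases the optimal risk by at most $L/K\le L/(\eps n)$.

For a \emph{threshold} $k\in\{1,\dots,K-1\}$, let $I_k(g)=\{x:g(x)<k\}$. This identifies $\mathcal S$ with the nested sequences of ideals $I_1\subseteq\dots\subseteq I_{K-1}$. Define
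\[
\delta_i(k)=\ell\big(\tfrac kK,y_i\big)-\ell\big(\tfrac{k-1}K,y_i\big),\qquad G_k(S)=\sum_{i:\ x_i\in S}\delta_i(k)\quad(S\subseteq X).
\]
Telescoping the loss of each record gives
\begin{equation}\label{eq:layers}
F_D(g)=\sum_{i=1}^n\ell\big(\tfrac{K-1}K,y_i\big)-\sum_{k=1}^{K-1}G_k(I_k(g)).
\end{equation}
The next lemma is the standard layered construction (see, e.g., \cite{Ish03}).

\begin{lemma}\label{lem:layered}
Given vectors $c^1,\dots,c^{K-1}\in\R^X$, one minimum cut in a network with $m(K-1)+2$ vertices finds a $g\in\mathcal S$ minimizing $\sum_kc^k(I_k(g))$.
\end{lemma}

\begin{proof}
Order the pairs $(x,k)$ by declaring $(x',k')\le(x,k)$ when $x'\le x$ and $k'\ge k$. The ideals of this poset are exactly the sets $\{(x,k):g(x)<k\}$ with $g\in\mathcal S$. Apply Lemma~\ref{lem:picard} with weight $c^k_x$ on $(x,k)$.
\end{proof}

\subsection{The Private Algorithm}\label{sec:private}

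Say that a threshold has \emph{level} $t\in\{1,\dots,T\}$ if it is an odd multiple of $2^{T-t}$. There are $q_t=2^{t-1}$ thresholds of level $t$. We divide the privacy budget among the levels by setting
\begin{equation}\label{eq:params}
u_t=\frac{q_tw}{m},\qquad\alpha_t=\min\{1,u_t^{-1/8}\},\qquad A=\sum_{t=1}^T\alpha_t,\qquad\eps_t=\frac{\eps\alpha_t}{A}.
\end{equation}
At most $1+\log_2(m/w)$ levels have $u_t\le1$. The remaining $\alpha_t$ sum to at most $1/(1-2^{-1/8})<13$. Hence $A\le\min\{T,\log_2(m/w)+14\}=O(\Lambda)$.

\begin{algorithm}[h]
\caption{$\eps$-Differentially Private Isotonic Regression}\label{alg:main}
\begin{algorithmic}[1]
\STATE Partition $X$ into chains $C_1,\dots,C_w$.
\FOR{each level $t$, each threshold $k$ of level $t$, each $j\le w$ and each $r\in\{0,\dots,|C_j|\}$}
\STATE Draw $Z_{k,j,r}\sim\mathrm{Exp}(s_t)$, where $s_t=4L\,2^{-t}/\eps_t$.
\ENDFOR
\STATE Find the $\hat g\in\mathcal S$ that minimizes $F_D(g)-\sum_{k,j}Z_{k,j,|I_k(g)\cap C_j|}$.
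\STATE Output $\hat g/K$.
\end{algorithmic}
\end{algorithm}

This is Algorithm~\ref{alg:factored} with one slot for each pair $(k,j)$, whose state is $|I_k(g)\cap C_j|$. These states determine $g$.

\begin{theorem}\label{thm:main-privacy}
Algorithm~\ref{alg:main} is $\eps$-differentially private.
\end{theorem}

\begin{proof}
Fix $f\in\mathcal S$ and a record $(x,y)$, with $x\in C_j$. For each $t$, split $\{0,\dots,K-1\}$ into consecutive blocks of length $2^{T-t+1}$. Let $k_t$ be the first integer in the upper half of the block that contains $f(x)$. Then $k_t$ is a threshold of level $t$. Assign the charge $L2^{1-t}$ to slot $(k_t,j)$ for each $t$. These charges do not depend on the competitor, and their total cost is
\[
\sum_{t=1}^T\frac{L2^{1-t}}{s_t}=\sum_{t=1}^T\frac{\eps_t}{2}=\frac\eps2 .
\]

Consider any $g\in\mathcal S$ with $g(x)\ne f(x)$. Write both values with $T$ binary digits, and let $t$ be the first digit, counted from the most significant one, in which they differ. The two values lie in different halves of the same block of length $2^{T-t+1}$. Consequently
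\[
|\ell(g(x)/K,y)-\ell(f(x)/K,y)|\le L2^{1-t},
\]
and $x$ belongs to exactly one of $I_{k_t}(f)$ and $I_{k_t}(g)$. These two ideals meet $C_j$ in different initial segments, so $f$ and $g$ have different states in slot $(k_t,j)$. Thus the change in the loss of this record is at most the total charge on the slots where $f$ and $g$ differ. The same is trivially true if $g(x)=f(x)$.

Neighboring datasets differ by removing one record and inserting another. Let $\lambda$ be the sum of the charges for these two records. Then \eqref{eq:charge} holds and $\sum_a\lambda_a/s_a=\eps$, so Theorem~\ref{thm:privacy} applies.
\end{proof}

\begin{theorem}\label{thm:main-utility}
The expected excess risk of Algorithm~\ref{alg:main} is at most $L(1+12A^2\log N)/(\eps n)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:utility} with one group for each level. Fix $t$ and abbreviate $q=q_t$ and $u=u_t$. The group has $qw$ slots. Put $B_t=\log M_t+\sqrt{2qw\log M_t}$. We claim that
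\begin{equation}\label{eq:Bt}
B_t\le6q\,\alpha_t^2\log N .
\end{equation}
The states of the group describe $q$ ideals, so $M_t\le N^q$. By \eqref{eq:three}, $B_t\le3q\log N$. This proves \eqref{eq:Bt} when $u\le1$.

Now let $u>1$, and write $m_j=|C_j|$. On chain $C_j$ the $q$ states form a nondecreasing sequence in $\{0,\dots,m_j\}$. There are $\binom{m_j+q}{m_j}\le(e(1+q/m_j))^{m_j}$ such sequences. By concavity of the logarithm,
\[
\log M_t\le\sum_jm_j\big(1+\log(1+q/m_j)\big)\le m\big(1+\log(1+u)\big)\le2m\sqrt u=2qw\,u^{-1/2}.
\]
Hence $B_t\le2qw\,u^{-1/2}+2qw\,u^{-1/4}\le4qw\,\alpha_t^2$. Since $4w\le6\log N$ by \eqref{eq:N}, the claim follows.

Using $s_tq_t=2L/\eps_t$, we obtain
\[
\E F_D(\hat g)-\min_{g\in\mathcal S}F_D(g)\le\sum_ts_tB_t\le12L\log N\sum_t\frac{\alpha_t^2}{\eps_t}=\frac{12LA^2\log N}{\eps}.
\]
Divide by $n$ and add the rounding error $L/(\eps n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
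Privacy and accuracy follow from Theorems~\ref{thm:main-privacy} and~\ref{thm:main-utility}, together with $A=O(\Lambda)$ and $N\ge2$. Apply \eqref{eq:telescope} at each threshold and combine it with \eqref{eq:layers}. Up to an additive constant, the perturbed objective then has the form $\sum_kc^k(I_k(g))$. Its coefficients are computed in $O(K(n+m))$ operations, and Lemma~\ref{lem:layered} minimizes it. Since $K\le2n$, the running time is polynomial. The algorithm never needs the value of $N$.
\end{proof}

\subsection{A Faster Algorithm for Convex Losses}\label{sec:convex}

The network above has a layer for every threshold. If $\ell$ is convex in its first argument, we can instead process one level at a time. This is the usual bisection of the range~\cite{HQ03,GKKM22}, with each step carried out by Theorem~\ref{thm:ideal}.

\begin{algorithm}[h]
\caption{Private Isotonic Regression for Convex Losses}\label{alg:convex}
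\begin{algorithmic}[1]
\STATE Set $I_0=\emptyset$ and $I_K=X$.
\FOR{$t=1,\dots,T$}
\STATE For each threshold $k$ of level $t$, let $k^\pm=k\pm2^{T-t}$ and $Q_k=I_{k^+}\setminus I_{k^-}$.
\STATE Let $X_t$ be the poset on $X$ that keeps only the relations inside each part $Q_k$.
\STATE For $x\in Q_k$, set $c_x=-\frac{K}{2L}G_k(\{x\})$.
\STATE Run the algorithm of Theorem~\ref{thm:ideal} on $(X_t,c)$ with parameter $\eps_t$, obtaining $\hat I$.
\STATE For each threshold $k$ of level $t$, set $I_k=I_{k^-}\cup(\hat I\cap Q_k)$.
\ENDFOR
\STATE Output $\hat g/K$, where $\hat g\in\mathcal S$ has $I_k(\hat g)=I_k$ for all $k$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:convex}
If $\ell$ is $L$-Lipschitz and convex in its first argument, then Algorithm~\ref{alg:convex} is $\eps$-differentially private and has expected excess risk at most $L(1+6A^2\log N)/(\eps n)$. It evaluates the loss $O(nT)$ times and solves $T$ minimum-weight ideal problems on $m$ elements.
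\end{theorem}

\begin{proof}
The ideals of $X$ between $I_{k^-}$ and $I_{k^+}$ are exactly the unions of $I_{k^-}$ with an ideal of $Q_k$. So the sets $I_k$ are nested ideals, and at each level the parts $Q_k$ partition $X$. Given the earlier outputs, replacing a record changes $c$ by at most $1$ in $\ell_1$ norm, because $|\delta_i(k)|\le L/K$. Privacy follows by composition. The operation counts are immediate.

For a threshold $k$ of level $t$, let
\[
\rho_k=\max\{G_k(I):I\text{ an ideal},\ I_{k^-}\subseteq I\subseteq I_{k^+}\}-G_k(I_k).
\]
The number $N_t$ of ideals of $X_t$ is at most $\min\{N^{q_t},2^m\}$. By \eqref{eq:N}, this gives $\log N_t\le q_t\min\{1,1/u_t\}\log N\le q_t\alpha_t^2\log N$. Theorem~\ref{thm:ideal}, applied conditionally on the earlier levels, now yields
\begin{equation}\label{eq:rho}
\E\sum_{k\text{ of level }t}\rho_k\le\frac{2L}{K}\cdot\frac{3q_t\alpha_t^2\log N}{\eps_t}.
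\end{equation}

Let $\Phi_t$ be the minimum of $F_D$ over those $g\in\mathcal S$ that agree with the chosen ideals at all levels up to $t$. Then $\Phi_0=\min_{\mathcal S}F_D$ and $\Phi_T=F_D(\hat g)$. Take a $g$ attaining $\Phi_{t-1}$ and write $J_h=I_h(g)$. For each $k$ of level $t$ and each $h$ with $k^-<h<k^+$, replace $J_h$ by $J_h\cap I_k$ if $h<k$, by $I_k$ if $h=k$, and by $J_h\cup I_k$ if $h>k$. The result is a nested sequence of ideals that agrees with the choices at all levels up to $t$.

By convexity, $G_h(S)$ is nondecreasing in $h$ for every $S$. For $h<k$, the value of $G_h$ therefore drops by
\[
G_h(J_h\setminus I_k)\le G_k(J_h\setminus I_k)=G_k(J_h\cup I_k)-G_k(I_k)\le\rho_k .
\]
For $h>k$ it drops by
\[
-G_h(I_k\setminus J_h)\le-G_k(I_k\setminus J_h)=G_k(J_h\cap I_k)-G_k(I_k)\le\rho_k .
\]
For $h=k$ it drops by at most $\rho_k$ by definition. Each $k$ accounts for fewer than $K/q_t$ values of $h$. Hence \eqref{eq:layers} and \eqref{eq:rho} give $\E[\Phi_t-\Phi_{t-1}]\le6L\alpha_t^2\log N/\eps_t$. These terms sum to $6LA^2\log N/\eps$. Dividing by $n$ and adding the rounding error completes the proof.
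\end{proof}

\section{A Lower Bound for Every Poset}

We first use central elements to build a mistake tree of depth $\Omega(\log N)$. Assume $m\ge2$ and fix a minimal element $x_0$ of $X$. For a binary string $b$, let $b_{<i}$ denote its first $i-1$ bits.

\begin{lemma}\label{lem:tree}
There are an integer $d\ge\max\{1,\frac14\log N\}$ and elements $x[v]\in X$, indexed by the binary strings $v$ of length less than $d$, with the following property. For every $b\in\{0,1\}^d$, some monotone $f:X\to\{0,1\}$ has $f(x_0)=0$ and $f(x[b_{<i}])=b_i$ for all $i\le d$.
\end{lemma}

\begin{proof}
Let $N'$ be the number of ideals containing $x_0$. Adding $x_0$ maps the other ideals injectively to these, so $N'\ge N/2$. Also $N'\ge2$, because both $\{x_0\}$ and $X$ are counted. Hence $N'\ge\sqrt N$, and $d=\lceil\log_6N'\rceil$ is large enough.

At each node of the tree we maintain ideals $I^-\subseteq I^+$, starting from $\{x_0\}$ and $X$. The ideals between them correspond to the ideals of $Q=I^+\setminus I^-$. Label the node with the element $x\in Q$ given by Lemma~\ref{lem:central}. In child $0$, add to $I^-$ all elements that are at most $x$. In child $1$, remove from $I^+$ all elements that are at least $x$. The two children retain the ideals that contain $x$ and those that avoid $x$, respectively. Each child therefore retains at least a sixth of the ideals.

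At depth $i<d$, at least $N'6^{-i}>1$ ideals remain, so $Q$ is nonempty and the construction continues. At a leaf, let $f$ be the indicator of the complement of any remaining ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Round the output $f$ of the algorithm to $h(x)=\mathbf 1[f(x)\ge1/2]$. Every record with a binary label that $h$ misclassifies has loss at least $R$. Put
\[
k=\min\{n,\lfloor1/\eps\rfloor\},\qquad s=\min\big\{\lfloor n/k\rfloor,\ \max\{1,\lfloor d/5\rfloor\}\big\}.
\]
Draw $b\in\{0,1\}^d$ and $i_1,\dots,i_s\in\{1,\dots,d\}$ uniformly and independently. The dataset $D$ has $s$ blocks, and block $r$ consists of $k$ copies of $(x[b_{<i_r}],b_{i_r})$. All remaining records are $(x_0,0)$. By Lemma~\ref{lem:tree}, the optimal risk on $D$ is zero.

Let $W(h,b)$ be the number of $i\le d$ with $h(x[b_{<i}])\ne b_i$. Let $\gamma=\E\,W(h,b)/d$, where $h$ is the output on $D$. We first show that $\gamma\ge1/6$. Let $h_0$ be the output on the dataset consisting of $n$ copies of $(x_0,0)$. It is independent of $b$, and each $b_i$ is uniform given $b_{<i}$. So $W(h_0,b)$ is binomial with parameters $d$ and $1/2$. The two datasets differ in at most $ks$ records, and $ks\eps\le s$. If $s\le d/5$, then Jensen's inequality and Lemma~\ref{lem:dp} give
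\[
e^{-\gamma d}\le\E\,e^{-W(h,b)}\le e^s\,\E\,e^{-W(h_0,b)}=e^s\Big(\frac{1+e^{-1}}2\Big)^d\le e^{s-0.37d}.
\]
Thus $\gamma\ge0.17$. Otherwise $s=1$, and Lemma~\ref{lem:dp} gives $\gamma\ge e^{-1}\,\E\,W(h_0,b)/d=1/(2e)>1/6$.

Next we pass from errors on the whole path to errors on the dataset. Let $p_r$ be the probability that $h$ misclassifies the record in block $r$. Form $D^{(r)}$ by rebuilding that block from a fresh independent index. Given $b$, the dataset $D^{(r)}$ has the same distribution as $D$ and is independent of $i_r$. Its output therefore misclassifies $(x[b_{<i_r}],b_{i_r})$ with probability exactly $\gamma$. The datasets $D$ and $D^{(r)}$ differ in at most $k\le1/\eps$ records, so $\gamma\le e\,p_r$. Hence the expected risk on $D$ is at least $\frac{R}{6e}\cdot\frac{ks}{n}$.

If $k=n$, then $ks/n=1$. Otherwise $k\ge1/(2\eps)$. Since $k\lfloor n/k\rfloor\ge n/2$ and $\max\{1,\lfloor d/5\rfloor\}\ge d/10$, in both cases
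\[
\frac{ks}{n}\ge\min\left\{\frac12,\frac{d}{20\eps n}\right\}\ge\frac1{80}\min\left\{1,\frac{\log N}{\eps n}\right\}.
\]
As $480e<1400$, some realization of $D$ satisfies the stated bound.
\end{proof}

\section{Related Problems}

We close with two further uses of chain noise. Neither requires discretizing a range, so the factor $\Lambda^2$ does not appear.

\subsection{Differentially Private Monotone Classification}

A monotone classifier is the indicator of the complement of an ideal, so classification is a minimum-weight ideal problem.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $c_x$ be half the difference between the number of records $(x,1)$ and the number of records $(x,0)$. The classifier that vanishes exactly on the ideal $I$ makes $|\{i:y_i=0\}|+2c(I)$ mistakes. Replacing a record changes $c$ by at most $1$ in $\ell_1$ norm. Theorem~\ref{thm:ideal} thus gives expected excess risk at most $6\log N/(\eps n)$, and the excess risk never exceeds $1$.

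For the lower bound, apply Theorem~\ref{thm:lower} with the absolute loss, which agrees with the classification loss on binary predictions and labels. The hard datasets in its proof are fitted exactly by a monotone classifier.
\end{proof}

\subsection{Differentially Private Submodular Minimization over Ideals}

The argument extends to records that involve several elements. Examples include pairwise cut terms subject to public precedence constraints.

\begin{theorem}
Suppose that record $i$ is a set $S_i\subseteq X$ with $|S_i|\le r$, together with a submodular function $\phi_i:2^{S_i}\to[0,1]$ given by an evaluation oracle. There is a polynomial-time $\eps$-differentially private algorithm that outputs an ideal minimizing $F_D(I)=\sum_i\phi_i(I\cap S_i)$ up to expected additive error $6r\log N/\eps$.
\end{theorem}

\begin{proof}
Use chain noise with $s=2r/\eps$. The error bound follows from Theorem~\ref{thm:utility} and \eqref{eq:three}.

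For each of the two records that distinguish neighboring datasets, place a charge of $1$ on every chain that meets its set. The total cost is at most $2r/s=\eps$. If two ideals have the same states on all chains that meet $S_i$, then $\phi_i$ takes the same value on them. Otherwise its values differ by at most $1$, which is covered by the charge on a chain where the states differ. So \eqref{eq:charge} holds, and Theorem~\ref{thm:privacy} gives privacy.

By \eqref{eq:telescope}, the perturbed objective is submodular on the lattice of ideals. Such a function can be minimized in strongly polynomial time~\cite{Sch00}.
\end{proof}

\end{document}
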